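\documentclass[onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\reg}{Reg}
\DeclareMathOperator{\ex}{\mathbb{E}}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
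\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\strat}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kup}{\overline{\kappa}}
\newcommand{\klo}{\underline{\kappa}}

\begin{document}

\title{Unavoidable Regrets: Minimax Rates for\\ Online Optimization in MIMO--OFDM Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine how much throughput a multi-antenna, multi-carrier transmitter must lose when its channels vary arbitrarily and are revealed only after each transmission. For bounded channels, Mertikopoulos and Belmega stated an $O(\sqrt T)$ bound on the regret after $T$ slots. We show that, with $K$ subcarriers, $m$ transmit antennas and $n$ receive antennas ($Km\ge2$), the minimax regret grows as $\Theta(Km^2\min\{m,n\})\log T$. Our upper and lower bounds on the coefficient of $\log T$ are within a factor of $2$ for all system dimensions and every signal-to-noise ratio, and their ratio tends to $1$ as $n/m\to0$. The upper bound is achieved by a parameter-free policy based on exponential learning over Cholesky factors. It holds for every horizon, requires no bound on the channel gains, and improves the general guarantee for exp-concave problems by a factor of order $K$. The lower bound comes from a family of channels that splits one $m\times m$ covariance problem into $m^2$ almost independent scalar problems, each repeated over many spatial streams.
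\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{n} unlicensed user of a cognitive radio network has little control over the medium in which it transmits. Licensed users appear without notice, other unlicensed users adapt their signals, and the links fade. A device with several antennas (MIMO) and several subcarriers (OFDM) has many ways to respond, but it must choose its signal covariance before it sees the channel. It is thus natural to ask what this lack of foresight costs, and how the cost scales with the size of the system.

Mertikopoulos and Belmega \cite{MB14} measured this cost by the user's \emph{regret}, i.e.\ the cumulative rate lost against the best fixed transmit profile. Their main theorem states an $O(\sqrt T)$ bound, for bounded channels, for a policy called augmented exponential learning (AXL); see however Remark~\ref{rem:AXL} below. Later work on covariance design has mostly kept to first-order methods \cite{SMT15,YN15,BMNS18}, whose general guarantee is also of order $\sqrt T$ \cite{Zin03}. This order is optimal for linear payoffs, but Shannon rates are curved.

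Curvature has been studied extensively in online learning. By Minkowski's determinant inequality, the rate function is exp-concave with parameter $1/(K\min\{m,n\})$, so the results of Hazan, Agarwal and Kale \cite{HAK07} give regret $O(K^2m^2\min\{m,n\}\log T)$. This is the best long-horizon guarantee for the general problem that we could extract from the literature. Lower bounds are available for neighboring problems. For portfolio selection, the minimax regret is classical \cite{OC98}. For its $d\times d$ matrix analogue, whose payoff is the logarithm of a \emph{linear} function, $O(d^2\log T)$ is achievable \cite{ZAK22} and the exponent of $d$ is optimal \cite{LT26}; a lower bound with coefficient $(d^2-1)/2$ is announced in \cite{Sen26}. Closest to our work, Asadollahi and Ostrovskii \cite{AO26} treat log-determinant payoffs over the simplex, which corresponds to diagonal covariances. They find the minimax regret up to a factor $\exp(O(\sqrt{\log r}))$, where $r$ is the smaller of the rank and the corank. These results do not say whether the MIMO--OFDM regret is linear or quadratic in $K$, or whether it is quadratic or cubic in the number of antennas.

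We show that it is linear in $K$ and cubic in the number of antennas, and we locate the leading constant within a factor of $2$. The upper bound rests on the fact that the rate function is more strongly exp-concave in some directions than in others. We exploit this by giving each row of the covariance's Cholesky factor its own temperature. Gibbs laws with several temperatures were used by Asadi and Abbe \cite{AA20} and in nested bandits \cite{MMRZ22}, and the idea of constraining only the mean of the weights is taken from van der Hoeven, van Erven and Kot{\l}owski \cite{HEK18}. The lower bound combines a standard Bayesian argument (cf.\ \cite{AABR09}) with a new family of channels, whose quadratic scaling exponents are inspired by Strassen's degeneration of the matrix multiplication tensor \cite{Str87}.

\subsection*{Paper Outline and Summary of Results}

Section~\ref{sec:model} describes the model. Section~\ref{sec:components} treats signal covariance and power allocation separately. Section~\ref{sec:learning} merges the two into a policy with logarithmic regret for arbitrary channels (Theorem~\ref{thm:upper}), and gives a cheaper variant for bounded channels. Section~\ref{sec:lower} shows that no policy can improve the leading term by more than a factor of $2$ (Theorem~\ref{thm:lower}), and that the same exponents are already forced at horizons polynomial in the system size (Theorem~\ref{thm:finite}). The proofs are collected in the appendix.

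\section{System Model}
\label{sec:model}

\subsection{The Network Model}

We use the model of \cite{MB14}. A user transmits over $K$ subcarriers to a receiver with $n$ antennas. Once the null-shaping constraints are imposed, $m_k\ge1$ spatial dimensions remain open on subcarrier $k$, and we set $n_k=\min\{m_k,n\}$. Interference is treated as noise and absorbed in the effective channel matrices $\bH_k(t)\in\C^{n\times m_k}$. At slot $t$, the profile $\bP=\diag(\bP_1,\dots,\bP_K)$ achieves the rate (in nats)
\begin{equation}
\Phi(\bP;t)=\sum\nolimits_k\phi_{k,t}(\bP_k),\qquad
\phi_{k,t}(\bP_k)=\log\det\big(\bI+\bH_k(t)\bP_k\bH_k^\dag(t)\big).
\end{equation}
The total power is $P>0$, and the power on subcarrier $k$ is capped at $P_k>0$, where $\sum_kP_k>P$. The admissible power vectors and profiles are
\[
\strat_0=\Big\{p\in\R^K:0\le p_k\le P_k,\ \sum\nolimits_kp_k=P\Big\},\qquad
\strat=\big\{\bP:\bP_k\succeq0,\ (\tr\bP_k)_k\in\strat_0\big\}.
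\]

If $\phi(\bP)=\log\det(\bI+\bH\bP\bH^\dag)$, its gradient at $\bP$ is $\bM=\bH^\dag(\bI+\bH\bP\bH^\dag)^{-1}\bH$, and
\begin{equation}
\label{eq:increment}
\phi(\bP+\bX)-\phi(\bP)=\log\det\big(\bI+\bM^{1/2}\bX\bM^{1/2}\big).
\end{equation}
Hence the first two derivatives of $\phi$ along $\bX$ are $\tr(\bM\bX)$ and $-\tr(\bM\bX\bM\bX)$.

\begin{remark}
We assume that the user learns $\Phi(\cdot\,;t)$ after slot $t$. This is equivalent to the exact gradient feedback of \cite{MB14}, because $\bH^\dag\bH=\bM(\bI-\bP\bM)^{-1}$.
\end{remark}

\subsection{Online Optimization and Minimax Regret}

A policy selects $\bP(t)\in\strat$ on the basis of slots $1,\dots,t-1$. Its regret against $\bP_0\in\strat$ is
\[
\reg_T(\bP_0)=\sum\nolimits_{t=1}^T\big[\Phi(\bP_0;t)-\Phi(\bP(t);t)\big].
\]
For $M\in(0,\infty]$, the \emph{minimax regret} is
\[
\cR_T(M)=\inf\ \sup\ \max_{\bP_0\in\strat}\ \ex\reg_T(\bP_0).
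\]
Here the infimum is over all policies, possibly randomized, and the supremum is over all channel sequences with $\|\bH_k(t)\|^2\le M$ in operator norm. Our results involve the quantities
\begin{equation}
\kup=\sum_{k=1}^K\sum_{j=0}^{n_k-1}(m_k-j)^2,\qquad
\klo=\sum_{k=1}^K\sum_{j=0}^{n_k-1}(m_k-2j)_+^2,\qquad
W=\sum_{k=1}^Kn_km_k^2,\qquad N=\sum_{k=1}^Kn_k,
\end{equation}
where $x_+=\max\{x,0\}$. The mean of the $n_k$ largest of $1^2,\dots,m_k^2$ is at least $m_k^2/3$, so $W/3\le\kup\le W$.

\section{Signal Covariance Learning and Power Pricing}
\label{sec:components}

We first construct a learning rule for one subcarrier on which power has a price but no hard limit. We then choose the prices so that the power constraints hold.

\subsection{The MIMO Component: One Temperature per Row}

Fix a subcarrier and write $m=m_k$ and $\ell=n_k$. Our starting point is the following directional form of exp-concavity.

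\begin{lemma}
\label{lem:concave}
Let $\phi$ be a rate function on this subcarrier. Then $e^{\phi/\ell}$ is concave on the positive semidefinite cone. For $1\le j<\ell$, the function $e^{\phi/j}$ is concave on each slice of the cone on which the leading $(m-j)\times(m-j)$ block is fixed.
\end{lemma}

Write $\bP=\bL\bL^\dag$, where $\bL$ is lower triangular with nonnegative diagonal. The first $i$ rows of $\bL$ have $i^2$ real coordinates and determine the leading $i\times i$ block of $\bP$. We therefore split $\bL$ into blocks $z_1,\dots,z_\ell$: for $j<\ell$, $z_j$ is row $m-j+1$, and $z_\ell$ consists of the first $m-\ell+1$ rows. Thus, for $0\le j<\ell$, the tuple $z_{>j}=(z_{j+1},\dots,z_\ell)$ consists of the first $m-j$ rows.

Given a scale $b>0$, put $\sigma^2=b/m^2$. Let $\omega=\omega_1\otimes\dots\otimes\omega_\ell$ be the law of $(z_1,\dots,z_\ell)$ with density proportional to $\exp(-\|\bL\|_F^2/2\sigma^2)$. A \emph{score} is a function of the form
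\begin{equation}
\label{eq:score}
Y(\bP)=\sum\nolimits_{s=1}^t\phi_s(\bP)-\lambda\tr\bP,\qquad t\ge0,\ \lambda\ge0,
\end{equation}
where the $\phi_s$ are rate functions. Starting from $Y_0(\bL)=Y(\bL\bL^\dag)$, we integrate out block $j$ at temperature $j$:
\begin{equation}
\label{eq:nested}
Y_j(z_{>j})=j\log\int\exp\big(Y_{j-1}(z_j,z_{>j})/j\big)\,d\omega_j(z_j),\qquad \Lambda(Y)=Y_\ell .
\end{equation}
Let $q_Y$ be the law of $\bL$ under which $z_j$, given $z_{>j}$, has density $e^{(Y_{j-1}-Y_j)/j}$ with respect to $\omega_j$. The covariance that we associate with $Y$ is
\[
\bG(Y)=\ex_{q_Y}[\bL\bL^\dag].
\]

\begin{proposition}
\label{prop:cov}
Every score \eqref{eq:score} has the following properties.
\begin{enumerate}
\item[(i)] $\Lambda(Y)$ is differentiable in $\lambda$, with derivative $-\tr\bG(Y)$.
\item[(ii)] $\Lambda(Y+\phi)\le\Lambda(Y)+\phi(\bG(Y))$ for every rate function $\phi$.
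\item[(iii)] If $\bP_0\succeq0$, $\eps\in(0,1)$ and $p^\eps=(1-\eps)\tr\bP_0+\eps b$, then
\[
\Lambda(Y)\ge\sum_{s=1}^t\phi_s(\bP_0)+t\ell\log(1-\eps)
-\Big(\lambda+\frac{\ell m^2}{2b}\Big)p^\eps
-\frac12\sum_{j=0}^{\ell-1}(m-j)^2\log\frac8\eps .
\]
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
See Appendix~\ref{app:cov}, which also proves Lemma~\ref{lem:concave}.
\end{IEEEproof}

\subsection{The OFDM Component: Pricing the Power Constraints}

Let $\Lambda_k$ and $\bG_k$ denote the above maps on subcarrier $k$, with scale
\[
b_k=\min\{P_k,\ Pn_km_k^2/W\}.
\]
Put $F_{k,t}=\sum_{s\le t}\phi_{k,s}$. For a price vector $\lambda\in\R_+^K$, define
\begin{equation}
\Omega_t(\lambda)=\sum\nolimits_k\Lambda_k(F_{k,t}-\lambda_k\tr)+\max_{p\in\strat_0}\langle\lambda,p\rangle .
\end{equation}

\begin{proposition}
\label{prop:price}
The function $\Omega_t$ attains its minimum on $\R_+^K$. For every minimizer $\lambda$, there is some $p\in\strat_0$ with $p_k\ge\tr\bG_k(F_{k,t}-\lambda_k\tr)$ for all $k$.
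\end{proposition}

\begin{IEEEproof}
See Appendix~\ref{app:full}.
\end{IEEEproof}

\begin{remark}
The subcarriers interact only through the prices, so no temperature exceeds $\max_kn_k$. The generic bound of \cite{HAK07} uses a single Gibbs law on $\strat$ at temperature $N$, which accounts for its extra factor of $K$.
\end{remark}

\section{Learning in the Full MIMO--OFDM Problem}
\label{sec:learning}

\subsection{Cholesky Exponential Learning}

Combining the two components, we obtain the following policy.

\medskip
\noindent\textbf{Algorithm 1: Cholesky Exponential Learning (CXL).} At each slot $t=1,2,\dots$:
\begin{enumerate}
\item Choose a minimizer $\lambda(t)$ of $\Omega_{t-1}$ on $\R_+^K$.
\item Compute $\bG_k=\bG_k(F_{k,t-1}-\lambda_k(t)\tr)$ for each $k$.
\item Choose $p\in\strat_0$ with $p_k\ge\tr\bG_k$, and transmit with $\bP_k(t)=p_k\bG_k/\tr\bG_k$.
\item Observe $\phi_{k,t}$ and set $F_{k,t}=F_{k,t-1}+\phi_{k,t}$.
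\end{enumerate}
\medskip

Our first main result bounds its regret without any assumption on the channels.

\begin{theorem}
\label{thm:upper}
For every channel sequence, every $T\ge1$ and every $\bP_0\in\strat$, CXL satisfies
\begin{equation}
\label{eq:upper}
\reg_T(\bP_0)\le\frac{\kup}{2}\log\Big(1+\frac{NT}{W}\Big)+4W .
\end{equation}
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:full}.
\end{IEEEproof}

\begin{remark}
The bound \eqref{eq:upper} does not depend on the channel gains, the total power or the caps. The policy has no learning rate to tune and does not need to know $T$.
\end{remark}

\begin{remark}
\label{rem:AXL}
We do not rely on \cite[Theorem~1]{MB14}. Its order $\sqrt T$ is achievable, e.g.\ by gradient ascent on $\strat$ \cite{Zin03}. However, the rate is not jointly concave in the variables $(p_k,\bQ_k)$, with $\bP_k=p_k\bQ_k$, in which AXL is analyzed, and AXL as stated there can have linear regret.

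To see this, recall that AXL plays $p_k\propto\exp(\eta y_k/\sqrt t)$ and unit-trace matrices $\bQ_k\propto\exp(\eta\bY_k/\sqrt t)$. Starting from zero scores, it adds $P\tr(\bM_k\bQ_k)$ to $y_k$ and $p_k\bM_k$ to $\bY_k$ after each slot. Take $K=2$, $P=P_1=P_2=1$ and $\bH_2=\sqrt{0.075}$. Let $\bH_1=(0,0)$ up to a time $t_0$, and $\bH_1=(\sqrt{0.1},0)$ afterwards. The score $y_2$ grows by more than $0.069$ per slot. As long as $\|\bY_1\|\le0.1/\eta$, we have $\bQ_1\preceq e^{0.1}\bI/2$, so $y_1$ grows by less than $0.056$ per slot and $p_1(t)\le\exp(-0.01\eta(t-1)/\sqrt t)$. This bound is summable and $\|\bY_1\|\le0.1\sum_{t>t_0}p_1(t)$, so for large $t_0$ the condition persists by induction. The rate of AXL then tends to $\log1.075$, whereas a fixed profile achieves $\log1.1$ after $t_0$.
\end{remark}

\subsection{A Cheaper Policy for Bounded Channels}

We do not claim that the integrals \eqref{eq:nested} can be evaluated in polynomial time. When the signal-to-noise ratio $PM$ is bounded, the order $W\log T$ can be reached with one convex quadratic problem over $\strat$ per slot. The method is the online Newton step of \cite{HAK07}, run with the full Hessian as in \cite{HEK18}.

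Let $\cE$ be the real space of block-diagonal Hermitian matrices with block sizes $m_1,\dots,m_K$. Let $\bM(t)\in\cE$ be the gradient of $\Phi(\cdot\,;t)$ at $\bP(t)$, and put $\beta=1/(1+PM)$. Starting from any $\bP(1)\in\strat$, set
\begin{equation}
\label{eq:newton}
\begin{aligned}
A_t(\bX)&=M^2\|\bX\|_F^2+\sum\nolimits_{s\le t}\tr\big(\bM(s)\bX\bM(s)\bX\big),\\
\bP(t+1)&=\argmax_{\bP\in\strat}\Big\{\tr(\bM(t)\bP)-\tfrac\beta2A_t\big(\bP-\bP(t)\big)\Big\}.
\end{aligned}
\end{equation}

\begin{proposition}
\label{prop:newton}
If $\|\bH_k(t)\|^2\le M<\infty$ for all $k$ and $t$, the policy \eqref{eq:newton} satisfies $\reg_T(\bP_0)\le PM+\frac12(1+PM)W\log(1+T)$ for all $\bP_0\in\strat$.
\end{proposition}

\begin{IEEEproof}
See Appendix~\ref{app:newton}.
\end{IEEEproof}

\section{Lower Bounds}
\label{sec:lower}

\subsection{Long Horizons}

A covariance matrix has only $m^2$ real parameters, so one might expect its regret to be about $\frac12m^2\log T$. The next lemma explains why it is much larger: each parameter can be made to act on many spatial streams at once, in channels that are almost blind to all the other parameters.

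\begin{lemma}
\label{lem:degen}
For all $m,n\ge1$, there are integers $r_1,\dots,r_{m^2}\in\{1,\dots,n\}$, with $r_1=1$ and $\sum_ar_a=\sum_{j=0}^{n-1}(m-2j)_+^2$, that have the following property. There exist Hermitian matrices $\bX_a\in\C^{m\times m}$ and matrices $\bB_a\in\C^{m\times r_a}$, depending on $\eps>0$, such that
\[
\bB_a^\dag\bX_b\bB_a=\delta_{ab}\bI_{r_a}+O(\eps)\qquad\text{for all $a,b$, as $\eps\to0$.}
\]
\end{lemma}

This leads to our second main result.

\begin{theorem}
\label{thm:lower}
For every $M\in(0,\infty]$,
\[
\liminf_{T\to\infty}\frac{\cR_T(M)}{\log T}\ge\frac{\klo-1}{2}.
\]
\end{theorem}

\begin{IEEEproof}
See Appendices~\ref{app:degen} and \ref{app:bayes}.
\end{IEEEproof}

\begin{corollary}
If $\sum_km_k\ge2$, i.e.\ if $\strat$ is not a single point, then for every $M\in(0,\infty]$,
\[
\frac W{12}\le\frac{\kup}{4}\le\liminf_{T\to\infty}\frac{\cR_T(M)}{\log T}
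\le\limsup_{T\to\infty}\frac{\cR_T(M)}{\log T}\le\frac{\kup}{2}\le\frac W2 .
\]
\end{corollary}

\begin{IEEEproof}
Grouping consecutive squares in pairs gives
\[
\kup\le\sum_k\sum_{j<n_k}\big[(m_k-2j)_+^2+(m_k-2j-1)_+^2\big]
\le2\klo-\sum_k(2m_k-1)\le2(\klo-1).
\]
The claim now follows from Theorems~\ref{thm:upper} and \ref{thm:lower}.
\end{IEEEproof}

\begin{remark}
In two regimes the bounds are much closer. If either end of the link has one antenna, then $\kup=\klo=\sum_km_k^2$, so the coefficient of $\log T$ is determined up to an additive $1/2$. If $m_k=m\ge n$ for all $k$, both coefficients equal $\frac12Km^2n\,(1-O(n/m))$, so the constant of CXL is asymptotically exact for large transmit arrays. For large square systems, the two coefficients are asymptotic to $Km^3/12$ and $Km^3/6$.
\end{remark}

\subsection{Polynomial Horizons}

The channels of Lemma~\ref{lem:degen} are badly conditioned, so Theorem~\ref{thm:lower} may require a very long horizon. A different family gives a finite-time bound at the cost of a subpolynomial factor. It applies Behrend's construction \cite{Beh46} twice: once to produce induced matchings in the manner of Ruzsa and Szemer\'edi \cite{RS78}, and once in a Fourier basis, as is done for diagonal covariances in \cite{AO26}.

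\begin{theorem}
\label{thm:finite}
There is an absolute constant $C$ with the following property. Suppose that $m_k=m\ge2$ and $P_k\ge P/K$ for all $k$, and let $0<M<\infty$. Then
\[
\cR_T(M)\ge e^{-C\sqrt{\log m}}\,W\log(T/T_0)\qquad\text{for all }T\ge T_0:=5m^6\Big(1+\frac{2Km^3}{PM}\Big)^2 .
\]
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:finite}.
\end{IEEEproof}

\section{Conclusions}

We have shown that the minimax regret of online rate maximization in MIMO--OFDM systems is of order $Km^2\min\{m,n\}\log T$ over long horizons, whether or not the channel gains are bounded. Each subcarrier contributes additively, and its contribution is proportional to the number of covariance parameters times the number of spatial streams.

The exact coefficient of $\log T$ remains open: when $n$ is comparable to $m$, our bounds differ by a factor of up to $2$. We also leave open whether the guarantee \eqref{eq:upper} can be attained in polynomial time, and whether the subpolynomial loss in Theorem~\ref{thm:finite} is necessary. Finally, our policies use exact feedback, and we have not addressed noisy channel measurements.

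\appendix[Technical Proofs]

We prove the upper bounds first, by comparing the achieved rate and the benchmark rate with the potential $\min\Omega_t$. We then construct the hard channels and convert them into lower bounds.

\subsection{Signal Covariance Learning}
\label{app:cov}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:concave}]
By \eqref{eq:increment}, the second derivative of $e^{\phi/j}$ along $\bX$ is nonpositive exactly when
\begin{equation}
\label{eq:CS}
(\tr\bM\bX)^2\le j\tr(\bM\bX\bM\bX).
\end{equation}
This holds whenever $\bZ=\bM^{1/2}\bX\bM^{1/2}$ has at most $j$ positive and at most $j$ negative eigenvalues. Indeed, $|\tr\bZ|$ is at most the sum of the moduli of the eigenvalues of one sign, and this sum is then at most $\sqrt j\,\|\bZ\|_F$. For $j=\ell$, the condition holds because $\bM$ has rank at most $\ell$. If the leading $(m-j)\times(m-j)$ block of $\bX$ is zero, the form $\bX$ vanishes on a subspace of codimension $j$. It therefore has at most $j$ eigenvalues of each sign, and so does $\bZ$.
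\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:cov}]
(i) Rate functions are nonnegative and grow logarithmically. By induction on $j$,
\[
Y_j=-\lambda\|z_{>j}\|^2+O\big(1+\log(1+\|z_{>j}\|)\big),
\]
locally uniformly in $\lambda>-1/(2\sigma^2)$. Each conditional density of $q_Y$ is thus bounded by a polynomial times a Gaussian in $z_j$. Hence all moments are finite and we may differentiate under the integral in \eqref{eq:nested}. This gives $\partial_\lambda Y_j=\ex_{q_Y}[\partial_\lambda Y_{j-1}\mid z_{>j}]$, so $\partial_\lambda\Lambda(Y)=-\ex_{q_Y}\|\bL\|_F^2=-\tr\bG(Y)$.

(ii) Put $\bar\bP_j=\ex_{q_Y}[\bL\bL^\dag\mid z_{>j}]$. We claim that $(Y+\phi)_j\le Y_j+\phi(\bar\bP_j)$, which is an equality for $j=0$. If the claim holds for $j-1$, then
\[
(Y+\phi)_j\le Y_j+j\log\ex_{q_Y}\big[e^{\phi(\bar\bP_{j-1})/j}\bigm|z_{>j}\big]\le Y_j+\phi(\bar\bP_j).
\]
The last step is Jensen's inequality. It applies by Lemma~\ref{lem:concave} because, for $j<\ell$, the leading $(m-j)\times(m-j)$ block of $\bar\bP_{j-1}$ is determined by $z_{>j}$. The case $j=\ell$ is (ii).

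(iii) Let $q$ be a law for $\bL$ with finite second moment and finite relative entropy with respect to $\omega$. Let $c_j$ be the expected conditional relative entropy of $z_j$ given $z_{>j}$, under $q$, with respect to $\omega_j$. The Gibbs variational inequality gives $\ex_qY_{j-1}\le\ex_qY_j+jc_j$. By the chain rule, $D_j=\sum_{i>j}c_i$ is the relative entropy between the marginals of $q$ and $\omega$ on the first $m-j$ rows. Summing over $j$, we get
\begin{equation}
\label{eq:gibbs}
\Lambda(Y)\ge\ex_qY_0-\sum\nolimits_{j=0}^{\ell-1}D_j .
\end{equation}

To choose $q$, let $\bL_0$ be a lower triangular factor of $(1-\eps)\bP_0$, and put $\tau^2=\eps\sigma^2/2$. Let $\bZ$ be a complex lower triangular matrix whose entries on and below the diagonal have independent $\mathcal N(0,\tau^2)$ real and imaginary parts. Multiply each column of $\bL_0+\bZ$ by the phase that makes its diagonal entry positive, and let $q$ be the law of the resulting matrix $\bL$. Then $\bL\bL^\dag=(\bL_0+\bZ)(\bL_0+\bZ)^\dag$. We estimate its power, its rate and its entropy in turn.

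\emph{Power.} We have $\ex_q\|\bL\|_F^2=(1-\eps)\tr\bP_0+m(m+1)\tau^2\le p^\eps$.

\emph{Rate.} For fixed $\bZ$ and $\zeta\in\C$, the Cauchy--Binet formula writes
\[
\det\big(\bI+\bH(\bL_0+\zeta\bZ)(\bL_0+\zeta\bZ)^\dag\bH^\dag\big)
\]
as the sum of the squared moduli of the maximal minors of $[\,\bI,\ \bH(\bL_0+\zeta\bZ)\,]$. These minors are polynomials in $\zeta$, so the logarithm of the determinant is subharmonic in $\zeta$. Its mean over $|\zeta|=1$ is therefore at least its value at $0$. Since $\zeta\bZ$ has the law of $\bZ$ when $|\zeta|=1$,
\[
\ex_q\phi_s(\bL\bL^\dag)\ge\phi_s((1-\eps)\bP_0)\ge\phi_s(\bP_0)+\ell\log(1-\eps).
\]
The second inequality holds because $\bH\bP_0\bH^\dag$ has rank at most $\ell$.

\emph{Entropy.} The diagonal entries of $\bL$ are independent, and the density of each is the arc-length integral of a planar Gaussian density over a circle. Arc length is at most $|dx|+|dy|$, and a line meets a circle at most twice, so this density is at most $4/\sqrt{2\pi\tau^2}$. Given the diagonal of $\bL_0+\bZ$, the remaining real coordinates of $\bL$ are independent Gaussians of variance $\tau^2$. Under $q$, the first $i$ rows thus have density at most $4^i(2\pi\tau^2)^{-i^2/2}$. Under $\omega$, their density at $z$ is $2^i(2\pi\sigma^2)^{-i^2/2}e^{-\|z\|^2/2\sigma^2}$. Taking $i=m-j$, we obtain
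\[
D_j\le(m-j)^2\log\frac{2\sigma}{\tau}+\frac{p^\eps}{2\sigma^2}
=\frac{(m-j)^2}{2}\log\frac8\eps+\frac{m^2p^\eps}{2b}.
\]
Substituting the three estimates in \eqref{eq:gibbs} proves (iii).
\end{IEEEproof}

\subsection{The Full MIMO--OFDM Problem}
\label{app:full}

Call $g\in\R_+^K$ \emph{affordable} if $g_k\le P_k$ for all $k$ and $\sum_kg_k\le P$. Since $\sum_kP_k>P$, every affordable vector is dominated coordinatewise by a point of $\strat_0$. The vector $b=(b_k)$ is affordable.

\begin{IEEEproof}[Proof of Proposition~\ref{prop:price}]
Proposition~\ref{prop:cov}(iii), with $\bP_0=0$ and $\eps=1/2$, shows that $\Omega_t(\lambda)-\frac12\langle\lambda,b\rangle$ is bounded below on $\R_+^K$. Thus $\Omega_t$ is continuous and coercive, and has a minimizer $\lambda$. Put $g_k=\tr\bG_k(F_{k,t}-\lambda_k\tr)$. For $v\in\R_+^K$, Proposition~\ref{prop:cov}(i) and the subadditivity of the maximum give
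\[
0\le\Omega_t(\lambda+hv)-\Omega_t(\lambda)\le h\Big(\max_{p\in\strat_0}\langle v,p\rangle-\langle v,g\rangle\Big)+o(h)\qquad\text{as }h\downarrow0 .
\]
Taking for $v$ the coordinate vectors and the all-ones vector shows that $g$ is affordable.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:upper}]
Rate functions are monotone and $\bP_k(t)\succeq\bG_k$. Hence Proposition~\ref{prop:cov}(ii) gives
\[
\min\Omega_t\le\Omega_t(\lambda(t))\le\min\Omega_{t-1}+\Phi(\bP(t);t).
\]
As $\min\Omega_0\le\Omega_0(0)=0$, it follows that $\min\Omega_T\le\sum_t\Phi(\bP(t);t)$.

Next, apply Proposition~\ref{prop:cov}(iii) to each block of $\bP_0$. The vector $p^\eps=(p_k^\eps)$ is affordable, so $\langle\lambda,p^\eps\rangle\le\max_{p\in\strat_0}\langle\lambda,p\rangle$ for all $\lambda\in\R_+^K$. By the definition of $b_k$, we also have
\[
\sum_k\frac{n_km_k^2p_k^\eps}{2b_k}\le\frac12\sum_k\Big(n_km_k^2\frac{p_k^\eps}{P_k}+W\frac{p_k^\eps}{P}\Big)\le W .
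\]
Consequently,
\[
\min\Omega_T\ge\sum\nolimits_t\Phi(\bP_0;t)+NT\log(1-\eps)-W-\frac{\kup}2\log\frac8\eps .
\]
Take $\eps=W/(W+NT)$. Then $-NT\log(1-\eps)=NT\log(1+W/(NT))\le W$. Since $\frac12\kup\log8\le2W$, the bound \eqref{eq:upper} follows.
\end{IEEEproof}

\subsection{The Newton Variant}
\label{app:newton}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:newton}]
We identify quadratic forms on $\cE$ with symmetric operators. Put $\bX_t=\bP_0-\bP(t)$. The eigenvalues of $\bM(t)^{1/2}\bX_t\bM(t)^{1/2}$ lie in $(-1,PM]$, and on this interval $\log(1+x)\le x-\beta x^2/2$. By \eqref{eq:increment},
\[
\Phi(\bP_0;t)-\Phi(\bP(t);t)\le\tr(\bM(t)\bX_t)-\tfrac\beta2(A_t-A_{t-1})(\bX_t).
\]
The point $\bP(t+1)$ is the $A_t$-projection of $\bP(t)+\beta^{-1}A_t^{-1}\bM(t)$ onto $\strat$. Projections are nonexpansive, so
\[
\tr(\bM(t)\bX_t)\le\tfrac\beta2\big[A_t(\bX_t)-A_t(\bX_{t+1})\big]+\tfrac1{2\beta}\|\bM(t)\|^2_{A_t^{-1}} .
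\]
Summing over $t$ bounds the regret by $\frac\beta2A_0(\bX_1)+\frac1{2\beta}\sum_t\|\bM(t)\|^2_{A_t^{-1}}$. The first term is at most $\beta M^2P^2\le PM$. The operator $A_t$ is a direct sum of operators $A_{k,t}$, one per subcarrier, so \eqref{eq:CS} with $j=n_k$ gives
\[
\|\bM(t)\|^2_{A_t^{-1}}\le\sum_kn_k\tr\big[A_{k,t}^{-1}(A_{k,t}-A_{k,t-1})\big]
\le\sum_kn_k\log\frac{\det A_{k,t}}{\det A_{k,t-1}} .
\]
Since $A_{k,T}\preceq(1+T)A_{k,0}$, the sum over $t$ is at most $W\log(1+T)$.
\end{IEEEproof}

\subsection{The Hard Channels}
\label{app:degen}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:degen}]
Identify an $m\times m$ matrix $\bX$ with the polynomial $X(x,y)=\sum_{a,b=0}^{m-1}X_{ab}x^ay^b$. The matrix is Hermitian exactly when $\overline{X(x,y)}=X(y,x)$ for real $x,y$. For real $u$ and $\eta$, the substitution $X\mapsto X(u+\eta x,u+\eta y)$ is a congruence $\bX\mapsto\bR_{u,\eta}^\dag\bX\bR_{u,\eta}$ by a real matrix.

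We use as indices the pairs $(\gamma,u)$ of integers with $0\le\gamma<m$ and $0\le u\le2(m-1-\gamma)$. Exactly $(m-g)^2$ of them have $\gamma\ge g$, for $0\le g\le m$. Put $r_{\gamma,u}=r_\gamma=\min\{n,\lfloor\gamma/2\rfloor+1\}$. Then $r_\gamma>j$ exactly when $j<n$ and $\gamma\ge2j$, so the ranks have the stated sum. We list first a pair with $\gamma=0$, whose rank is $1$.

The polynomial $(\mathrm i(x-y))^\gamma$ is Hermitian. Its matrix consists of an antidiagonal with $\gamma+1$ nonzero entries, so it has rank $\gamma+1$. For one choice of sign, $J_\gamma=\pm(\mathrm i(x-y))^\gamma$ therefore has at least $\lfloor\gamma/2\rfloor+1$ positive eigenvalues. Choose $\bE_\gamma\in\C^{m\times r_\gamma}$ with $\bE_\gamma^\dag\bJ_\gamma\bE_\gamma=\bI$.

Let $h_{\gamma,u}(x,y)$ be a real symmetric polynomial, of degree at most $m-1-\gamma$ in each variable, such that $h_{\gamma,u}(v,v)=\delta_{uv}$ for $v=0,\dots,2(m-1-\gamma)$. It exists by Lagrange interpolation, because $(x^ay^b+x^by^a)/2$ restricts to $x^{a+b}$ on the diagonal. Now put $\eta_\gamma=\eps^{2(m-\gamma)}$ and define
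\[
X_{\gamma,u}(x,y)=\eps^{(m-\gamma)^2}J_\gamma(x,y)\,h_{\gamma,u}(x,y),\qquad
\bB_{\gamma,u}=\big(\eps^{(m-\gamma)^2}\eta_\gamma^\gamma\big)^{-1/2}\,\bR_{u,\eta_\gamma}\bE_\gamma .
\]
Each $X_{\gamma,u}$ is Hermitian and has degree less than $m$ in each variable. We have $J_\alpha(u+\eta x,u+\eta y)=\eta^\alpha J_\alpha(x,y)$ and
\[
(m-\alpha)^2-(m-\gamma)^2+2(m-\gamma)(\alpha-\gamma)=(\alpha-\gamma)^2 .
\]
It follows that
\[
\bB_{\gamma,u}^\dag\bX_{\alpha,v}\bB_{\gamma,u}
=\eps^{(\alpha-\gamma)^2}\Big(h_{\alpha,v}(u,u)\,\bE_\gamma^\dag\bJ_\alpha\bE_\gamma+O(\eta_\gamma)\Big).
\]
This is $O(\eps)$ if $\alpha\ne\gamma$, and it is $\delta_{uv}\bI+O(\eps^2)$ if $\alpha=\gamma$.
\end{IEEEproof}

\subsection{From Channels to Regret}
\label{app:bayes}

\begin{lemma}
\label{lem:bayes}
Let $\bM_a\in\cE$ be finitely many positive semidefinite matrices whose blocks have rank at most $n$, and let $\nu_a>0$. Put
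\[
\cA(\bX)=\sum_a\nu_a\tr(\bM_a\bX\bM_a\bX),\qquad
\cC(\bX)=\sum_a\nu_a(\tr\bM_a\bX)^2,\qquad
\bS=\sum_a\nu_a\bM_a .
\]
Suppose that $\cA$ is positive definite on $\cE$. Let $s$ be the sum of the values of $\cC$ over an $\cA$-orthonormal basis of $\{\bX\in\cE:\tr(\bS\bX)=0\}$. Then $\liminf_T\cR_T(M)/\log T\ge s/2$ for every $M>0$.
\end{lemma}

\begin{IEEEproof}
The matrix $\bS$ is positive definite, since a null vector $w$ of one of its blocks would give $\cA(ww^\dag)=0$. The number $s$ is unchanged if the $\bM_a$ undergo a common invertible block-diagonal congruence, or if the $\nu_a$ are multiplied by a common factor. We may thus assume that $\nu$ is a probability vector, that $\bS$ is a multiple of $\bI$, and that the $\bM_a$ are as small as we wish.

Fix a positive definite $\bP^\circ\in\strat$ with $\tr\bP_k^\circ<P_k$ for all $k$. For small $\bM_a$, the matrix
\[
\bM_a(\bI-\bP^\circ\bM_a)^{-1}=\bM_a^{1/2}\big(\bI-\bM_a^{1/2}\bP^\circ\bM_a^{1/2}\big)^{-1}\bM_a^{1/2}
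\]
is positive semidefinite, has norm at most $M$, and has blocks of rank at most $n$. Its blocks can therefore be written as $\bH_k^\dag\bH_k$ for admissible channels. The corresponding rate function $\Phi_a$ has gradient $\bM_a$ at $\bP^\circ$.

For a probability vector $\mu$, let $\bP[\mu]$ maximize $\Phi_\mu=\sum_a\mu_a\Phi_a$ over $\strat$. All derivatives below are taken within the hyperplane $\tr\bP=P$, in which $\bP^\circ$ is an interior point of $\strat$. At $\bP^\circ$, the concave function $\Phi_\nu$ has zero gradient and Hessian $-\cA$. By the implicit function theorem, for $\mu$ in a neighborhood $O$ of $\nu$, the maximizer $\bP[\mu]$ is unique, interior and smooth in $\mu$, with negative definite Hessian $-\cA_\mu$. Let $g_a$ be the gradient of $\Phi_a$ at $\bP[\mu]$, so that $\sum_a\mu_ag_a=0$. Differentiating this condition gives $\bP[\mu+\xi]-\bP[\mu]=\cA_\mu^{-1}\sum_a\xi_ag_a+o(\|\xi\|)$. Hence
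\begin{equation}
\label{eq:local}
\Phi_\mu(\bP[\mu])-\Phi_\mu(\bP[\mu+\xi])=\frac12\Big\|\sum\nolimits_a\xi_ag_a\Big\|^2_{\cA_\mu^{-1}}+o(\|\xi\|^2).
\end{equation}
The function $s(\mu)=\sum_a\mu_a\|g_a\|^2_{\cA_\mu^{-1}}$ is continuous on $O$, and $s(\nu)=s$.

Now draw $\mu$ from the Dirichlet law with parameter $\alpha\nu$, where $\alpha>0$, and draw the channels independently from $\mu$. Let $\mu_t$ be the posterior mean after $t$ slots. Given these slots, no policy has an expected rate above $\Phi_{\mu_t}(\bP[\mu_t])$ in the next one. Using $\bP[\mu]$ as the benchmark, we get
\[
\cR_T(M)\ge\sum_{t=0}^{T-1}\ex\Delta_t,\qquad\Delta_t=\Phi_\mu(\bP[\mu])-\Phi_\mu(\bP[\mu_t])\ge0 .
\]
The vector $\mu_t$ is within $O(1/t)$ of the empirical frequencies. Given $\mu$, the vector $\sqrt t(\mu_t-\mu)$ thus converges in law to $\mathcal N(0,\diag\mu-\mu\mu^\top)$. For $\mu\in O$, \eqref{eq:local} shows that $t\Delta_t$ converges in law to a variable with mean $s(\mu)/2$. Two applications of Fatou's lemma give
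\[
\liminf_{t\to\infty}t\ex\Delta_t\ge\tfrac12\ex\big[s(\mu)\mathbf 1_{\{\mu\in O\}}\big].
\]
The right-hand side is therefore a lower bound for $\liminf_T\cR_T(M)/\log T$. As $\alpha\to\infty$, the prior concentrates at $\nu$, and the lemma follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lower}]
Apply Lemma~\ref{lem:degen} on each subcarrier and pad the matrices with zeros. This gives $\dim\cE=\sum_km_k^2$ pairs $(\bX_a,\bB_a)$ with $\bB_a^\dag\bX_b\bB_a=\delta_{ab}\bI_{r_a}+O(\eps)$, $r_1=1$ and $\sum_ar_a=\klo$. Take $\bM_1=\bB_1\bB_1^\dag$ and $\nu_1=1$. For $a>1$, take $\bM_a=\eps^{-1}\bB_a\bB_a^\dag$ and $\nu_a=\eps^2$. For $\bX=\sum_ax_a\bX_a$, the forms of Lemma~\ref{lem:bayes} satisfy, as $\eps\to0$,
\[
\cA(\bX)=\sum_a\|\bB_a^\dag\bX\bB_a\|_F^2\to\sum_ar_ax_a^2,\qquad
\cC(\bX)\to\sum_ar_a^2x_a^2,\qquad\tr(\bS\bX)\to x_1 .
\]
For small $\eps$, the $\bX_a$ are thus a basis of $\cE$ and $\cA$ is positive definite. Moreover, $s\to\sum_{a>1}r_a=\klo-1$. The theorem follows by applying Lemma~\ref{lem:bayes} for each small $\eps$ and then letting $\eps\to0$.
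\end{IEEEproof}

\subsection{Polynomial Horizons}
\label{app:finite}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:finite}]
We first construct an exact and well-conditioned substitute for Lemma~\ref{lem:degen}. We then bound the regret from below by a mutual information.

\emph{Step 1: Behrend sets.} For every integer $v\ge1$, there are an abelian group $\Gamma$ of order at most $v$, a set $Z\subseteq\Gamma$, and sets $U_z\subseteq\Gamma$ for $z\in Z$, all of size at least $ve^{-O(\sqrt{\log v})}$, such that
\begin{equation}
\label{eq:behrend}
(U_z+z)\cap(U_z+z')=\emptyset\qquad\text{for distinct }z,z'\in Z .
\end{equation}
For bounded $v$, the trivial group will do. Otherwise, put $d=\lceil\sqrt{\log v}\rceil$, $h=\lfloor v^{1/d}/2\rfloor$ and $\Gamma=\mathbb Z_{2h}^d$. Within $\{0,\dots,h-1\}^d$, let $Z$ be a largest level set of $\|x\|^2$, and let $U_z$ be a largest level set of $\langle x,z\rangle$. Each has at least $h^d/(dh^2)$ points. If $x+z=x'+z'$ in $\Gamma$ with $x,x'\in U_z$, the same equality holds over the integers. Then $\langle z',z\rangle=\|z\|^2=\|z'\|^2$, so $z'=z$.

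\emph{Step 2: The channels.} Apply Step 1 with $v=\lfloor m/2\rfloor$ to get $(\Gamma,Z,U_z)$. Apply it again with $v=\min_z|U_z|$ to get $(\Gamma',Z',U'_\xi)$. Shrink each $U_z$ to size $|\Gamma'|$, and each $U'_\xi$ to the common size $r=\min\{n,\min_\xi|U'_\xi|\}$. Let $\bT_z$ and $\bT'_\xi$ be the translation matrices on $\C^\Gamma$ and $\C^{\Gamma'}$. Let $\bE_z$ and $\bE'_\xi$ be the coordinate isometries onto $U_z$ and $U'_\xi$. Let $\bF$ be the unitary Fourier matrix of $\Gamma'$, so that each $\bF\bT'_\xi\bF^\dag$ is diagonal. For $a=(z,\xi)\in Z\times Z'$, put
\[
\bR_a=\bT_z\bE_z\bF\bT'_\xi\bF^\dag\bE_z^\dag,\qquad\bV_a=\bE_z\bF\bE'_\xi .
\]
Then $\bV_a$ and $\bR_a\bV_a=\bT_z\bE_z\bF\bT'_\xi\bE'_\xi$ are isometries. We claim that $(\bR_a\bV_a)^\dag\bR_b\bV_a=\delta_{ab}\bI_r$. Let $b=(z',\xi')$. If $z'\ne z$, the columns of $\bR_a\bV_a$ and $\bR_b\bV_a$ are supported on the disjoint sets $U_z+z$ and $U_z+z'$. If $z'=z$, the product is $(\bT'_\xi\bE'_\xi)^\dag\bT'_{\xi'}\bE'_\xi$, which equals $\delta_{\xi\xi'}\bI_r$ by \eqref{eq:behrend}.

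For $s=\pm1$, define the following matrices, padded with zeros to dimension $m$:
\[
\bX_a=\begin{pmatrix}0&\bR_a^\dag\\ \bR_a&0\end{pmatrix},\qquad
\bB_{a,s}=\frac1{\sqrt2}\begin{pmatrix}\bV_a\\ s\bR_a\bV_a\end{pmatrix}.
\]
They satisfy $\|\bX_a\|\le1$, $\bB_{a,s}^\dag\bB_{a,s}=\bI_r$ and $\bB_{a,s}^\dag\bX_b\bB_{a,s}=s\delta_{ab}\bI_r$. The number $Q=|Z||Z'|$ of indices satisfies $Q\le m^2$ and $KQr\ge We^{-O(\sqrt{\log m})}$.

Let $\bS=\sum_{a,s}\bB_{a,s}\bB_{a,s}^\dag$ and $\bH_{a,s}=\sqrt M\,\bB_{a,s}^\dag\bS^{-1/2}$, where the inverse is taken on the range of $\bS$ and zero rows are added if $r<n$. Then $\|\bH_{a,s}\|^2\le M$.

\emph{Step 3: The regret.} Put $c=P/(2KQr)$, $\chi=1+1/(Mc)$ and $\delta=1/(\chi Q)$. For $\theta\in[-\delta,\delta]^Q$, the matrix
\[
\bP_\theta=c\,\bS^{1/2}\Big(\bI+\chi\sum\nolimits_a\theta_a\bX_a\Big)\bS^{1/2}
\]
is positive semidefinite. Its trace is $P/K$, because $\tr\bS=2Qr$ and $\tr(\bS\bX_a)=0$. On the $r$ active receive dimensions,
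\begin{equation}
\label{eq:scalar}
\bI+\bH_{a,s}\bP_\theta\bH_{a,s}^\dag=(1+Mc)(1+s\theta_a)\bI_r .
\end{equation}

Independently on each subcarrier $k$, draw $\theta^k$ uniformly from $[-\delta,\delta]^Q$. At each slot, independently, use $\bH_{a,s}$ on that subcarrier with probability $(1+s\theta^k_a)/(2Q)$. By \eqref{eq:scalar}, the expected gradient at $\bP_{\theta^k}$ is $M/(2Q(1+Mc))$ times the projector onto the range of $\bS$. This constant is the same for all $k$, and $\bP_{\theta^k}$ is supported on that range. By concavity, $\diag(\bP_{\theta^1},\dots,\bP_{\theta^K})$ maximizes the expected rate over $\strat$.

The expected rate is affine in the parameters. Given the past, the best choice is therefore the same profile evaluated at the posterior means $\bar\theta^k(t)$. Writing $(a,s)$ for the draw on subcarrier $k$ at slot $t$, we obtain from \eqref{eq:scalar} and the chain rule that
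\[
\cR_T(M)\ge r\sum_{k,t}\ex\log\frac{1+s\theta^k_a}{1+s\bar\theta^k_a(t)}=r\sum_kI_k,
\]
where $I_k$ is the mutual information between $\theta^k$ and the $T$ draws $(a_t,s_t)$ on subcarrier $k$.

The estimator $(Q/T)\sum_ts_t\mathbf 1_{\{a_t=a\}}$ of $\theta_a^k$ is unbiased and has variance at most $Q/T$. Gaussians maximize entropy for a given second moment, so
\[
I_k\ge Q\log(2\delta)-\frac Q2\log\frac{2\pi eQ}{T}
=\frac Q2\log\frac{2T}{\pi e\chi^2Q^3}\ge\frac Q2\log\frac T{T_0}.
\]
The last step uses $Q\le m^2$ and $\chi\le1+2Km^3/(PM)$. Hence $\cR_T(M)\ge\frac12KQr\log(T/T_0)$, which proves the theorem.
\end{IEEEproof}

\end{document}
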